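\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\G}{\mathsf{G}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\wt}{\widetilde}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}

\title{Non-Locality of Colorings and Antiferromagnetic\\ Potts Measures on Large Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study proper $q$-colorings, and the antiferromagnetic Potts model, on bipartite graphs of bounded degree that converge locally weakly. For every $q\ge3$ and every finite temperature, including zero, we show that the free energy density is not determined by the local limit, and hence need not converge. This happens even when the limit is a tree. It also happens within the class of $d$-regular bipartite graphs, for all $d$ above an explicit bound. For colorings the bound is $250\,q\log q$, which is optimal up to a factor of order $\log q$. In all our examples a $2$-cover of a bipartite graph has exponentially more colorings than two disjoint copies of that graph.
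\end{abstract}

\section{Introduction}

The \emph{antiferromagnetic Potts model} with $q$ colors and inverse temperature $\beta\in(0,\infty]$, on a finite graph $\G=(V,E)$, is the probability measure
\begin{equation}\label{eq:model}
\nu_\G^\beta(x)=\frac1{Z_\beta(\G)}\prod_{(v,w)\in E}\big(1-a\,\I\{x_v=x_w\}\big),\qquad a:=1-e^{-\beta},
\end{equation}
on $x\in[q]^V$. At $\beta=\infty$ it is uniform on the proper $q$-colorings of $\G$, which are counted by $Z_\infty(\G)$. We call
\[
\phi_\beta(\G):=\frac1{|V|}\log Z_\beta(\G)
\]
the \emph{free energy density}. A basic question about sparse graph limits is whether such a quantity is \emph{local}, that is, whether it converges along every locally weakly convergent sequence of graphs of bounded degree.

For colorings the answer is positive when $q$ is large compared with the maximum degree $\Delta$. Borgs, Chayes, Kahn and Lov\'asz \cite{BCKL} prove this for $q>2\Delta$ (see also \cite{AH}), and Bandyopadhyay and Gamarnik \cite{BG} for $q\ge\Delta+1$ on graphs of large girth. For large $\Delta$ there is a well known obstruction. A random regular graph and a random bipartite regular graph have the same local limit, but only the latter can accommodate antiferromagnetic order.

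It is natural to ask whether odd cycles are the only obstruction, namely whether $\phi_\beta$ is local \emph{among bipartite graphs}. Several results point in that direction. For $q=2$ the model on a bipartite graph is equivalent to the Ising ferromagnet, whose free energy converges on all locally tree-like sequences \cite{DMS}. Sly and Sun \cite{SS} prove convergence for all two-spin systems on bipartite graphs converging to a regular tree. Galanis, \v Stefankovi\v c and Vigoda \cite{GSV} show that on random bipartite regular graphs the first and second moments match at the exponential scale, for any number of spins. Further, the inequality
\begin{equation}\label{eq:lift-ineq}
Z(\wt\G)\le Z(\G)^2,\qquad \wt\G\text{ a $2$-cover of a bipartite graph }\G,
\end{equation}
holds for independent sets and for the Ising antiferromagnet by a theorem of Ruozzi \cite{Ru}, and for matchings by a theorem of Csikv\'ari \cite{Cs}. To our knowledge, neither locality nor \eqref{eq:lift-ineq} had been decided for \eqref{eq:model} with $q\ge3$. We show that both fail, for every $q\ge3$ and $\beta>0$.

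Although the edges of a bipartite graph are never frustrated, its \emph{phases} can be. Paths of even length induce a ferromagnetic coupling within each side. For $q\ge3$ the resulting ferromagnet has a first order transition, at which it acts as a switch with an ordered and a disordered position. Take one such switch on each side. A weak direct coupling rewards them for being ordered together. On the other hand, coupling them through two strongly interacting classes of vertices rewards the ordering of exactly one of them. The two preferences cannot both be met in the graph itself, but they can in a $2$-cover.

Our proof uses several standard devices. The mean field Potts ferromagnet at its transition point was used as a two-state gadget by Goldberg and Jerrum \cite{GJ}, and replacing edges by paths is the stretching operation of \cite{JVW}. The simulation of a spin of large degree by an ordered graph with many ports follows Sly \cite{Sly}, and the Peierls estimate on expanders is as in \cite{JKP}. The new ingredient is the competition between the two switches (Proposition \ref{prop:mf}).

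\subsection{Covers and local weak convergence}

The \emph{ball} of radius $r$ around a vertex $v$ is the subgraph induced by the vertices within distance $r$ of $v$, rooted at $v$.

\begin{dfn}[\cite{BS}]
Finite graphs $\G_n$ of uniformly bounded degree \emph{converge locally weakly} to a random rooted graph $(\G,o)$ if, for each $r$, the isomorphism class of the ball of radius $r$ around a uniform vertex of $\G_n$ converges in law to that of the ball of radius $r$ around $o$.
\end{dfn}

\begin{dfn}\label{dfn:cover}
Let $\F$ be a finite multigraph, possibly with loops, with a fixed orientation of its edges. An \emph{$N$-cover} of $\F$ is given by a permutation $\sigma_e$ of $[N]$ for each edge $e$. Its vertex set is $V(\F)\times[N]$, and for each $e=(i,j)$ and $l\in[N]$ it has an edge joining $(i,l)$ to $(j,\sigma_e(l))$. These edges are said to lie \emph{above} $e$.
\end{dfn}

Covers of bipartite graphs are bipartite. For a finite connected graph $\G_0$ we denote by $\mu_{\G_0}$ the law of its universal covering tree, rooted above a uniform vertex of $\G_0$.

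\subsection{Non-locality of the free energy}

Our first result concerns locally tree-like graphs.

\begin{thm}\label{thm:tree}
Fix $q\ge3$ and $\beta\in(0,\infty]$. There exist $\delta>0$, a finite connected simple bipartite graph $\G_0$, covers $\G_n$ of $\G_0$, and $2$-covers $\wt\G_n$ of $\G_n$, such that both $\G_n$ and $\wt\G_n$ converge locally weakly to $\mu_{\G_0}$, and
\begin{equation}\label{eq:gap}
\phi_\beta(\wt\G_n)\ge\phi_\beta(\G_n)+\delta\qquad\text{for all }n\ge1.
\end{equation}
\end{thm}

The degrees in Theorem \ref{thm:tree} are bounded, but not explicitly. If short cycles are allowed, we can take regular graphs of nearly optimal degree.

\begin{thm}\label{thm:regular}
Fix $q\ge3$ and $\beta\in(0,\infty]$, and set $Q:=q/a^2$. For every integer $d\ge250\,Q\log Q$ there exist $\delta>0$, simple $d$-regular bipartite graphs $\G_n$, and $2$-covers $\wt\G_n$ of $\G_n$, such that $\G_n$ and $\wt\G_n$ converge locally weakly to the same limit and \eqref{eq:gap} holds.
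\end{thm}

Note that \eqref{eq:gap} reads $Z_\beta(\wt\G_n)\ge e^{2\delta|V(\G_n)|}Z_\beta(\G_n)^2$, so \eqref{eq:lift-ineq} fails by an exponential factor.

\begin{cor}\label{cor:interval}
Let $\mu$ be the local limit in Theorem \ref{thm:tree} or in Theorem \ref{thm:regular}.

\noindent (a) There are bipartite graphs converging to $\mu$ along which $\phi_\beta$ has no limit.

\noindent (b) Every number in some interval of length $\delta$ is the limit of $\phi_\beta$ along a sequence of bipartite graphs converging to $\mu$.

\noindent In the case of Theorem \ref{thm:regular} all these graphs are $d$-regular.
\end{cor}

\begin{proof}
Since bipartite graphs have proper colorings, $0\le\phi_\beta\le\log q$. Along a subsequence we thus have $\phi_\beta(\G_n)\to\phi_-$ and $\phi_\beta(\wt\G_n)\to\phi_+\ge\phi_-+\delta$. For (a), alternate between the two sequences. For (b), take disjoint unions of copies of $\G_n$ and $\wt\G_n$ in suitable proportions.
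\end{proof}

\begin{rmk}
The local statistics of the measures \eqref{eq:model} are not determined by the limit either. Let $U_s(\G):=|V|^{-1}\sum_{(v,w)\in E}\nu^s_\G(x_v=x_w)$, so that $\phi_\beta(\G)=\log q-\int_0^\beta U_s(\G)\,ds$. For $\beta<\infty$, \eqref{eq:gap} and the reverse Fatou lemma give
\[
\int_0^\beta\limsup_{n\to\infty}\big[U_s(\G_n)-U_s(\wt\G_n)\big]\,ds\ge\delta .
\]
Hence, for a set of $s$ of positive Lebesgue measure, the densities of monochromatic edges along the two sequences have no common limit.
\end{rmk}

\begin{rmk}
For colorings $Q=q$, and by \cite{BCKL} the conclusion of Theorem \ref{thm:regular} is false when $d<q/2$. We do not locate the exact threshold. The tree in Theorem \ref{thm:tree} is not regular, and the limit in Theorem \ref{thm:regular} is not a tree, so we make no claim about bipartite graphs converging to a regular tree.
\end{rmk}

\noindent{\bf Outline of the paper.}
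\begin{itemize}
\item In \S\ref{sec:mf} we exhibit a mean field variational problem with a bipartite sign pattern, whose value per site strictly increases in a $2$-cover (Proposition \ref{prop:mf}).
\item In \S\ref{sec:tree} we transfer this gap to random covers of a weighted multigraph (Proposition \ref{prop:covers}). Subdividing the edges then gives Theorem \ref{thm:tree}.
\item In \S\ref{sec:regular} we lower the degrees by replacing vertices with expanders (Lemmas \ref{lem:block} and \ref{lem:ports}). We then make the graphs regular, which proves Theorem \ref{thm:regular}.
\end{itemize}

\section{A frustrated mean field problem}\label{sec:mf}

Throughout, $q\ge3$. Let $\cP$ be the simplex of probability vectors on $[q]$, with extreme points $\mathbf e_1,\dots,\mathbf e_q$ and center $u$. For $p\in\cP$ let $H(p)$ be its entropy and $\bar p:=p-u$. Then
\begin{equation}\label{eq:centered}
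\bar p\cdot\bar p'=p\cdot p'-\tfrac1q,\qquad|\bar p\cdot\bar p'|\le1,\qquad
\chi(c,c'):=\bar{\mathbf e}_c\cdot\bar{\mathbf e}_{c'}=\I\{c=c'\}-\tfrac1q .
\end{equation}

\begin{dfn}
A \emph{template} consists of a finite set $I$, signs $\epsilon_i\in\{-1,1\}$ and integer weights $w_i\ge1$ for $i\in I$, and symmetric real matrices $A,B$ indexed by $I$, such that
\begin{equation}\label{eq:signs}
\epsilon_i\epsilon_jA_{ij}\ge0,\qquad\epsilon_i\epsilon_jB_{ij}\ge0,\qquad B_{ii}=0\qquad\text{for all }i,j\in I.
\end{equation}
It is \emph{connected} if the pairs with $A_{ij}\ne0$ form a connected graph on $I$. For $p\in\cP^I$ let
\[
\Psi_A(p):=\sum_iw_iH(p_i)+\frac12\sum_{i,j}A_{ij}\,\bar p_i\cdot\bar p_j ,
\]
and set
\[
\Phi:=\max_p\Psi_{A+B}(p),\qquad
\wt\Phi:=\max_{p,p'}\Big\{\Psi_A(p)+\Psi_A(p')+\sum_{i,j}B_{ij}\,\bar p_i\cdot\bar p'_j\Big\}.
\]
\end{dfn}

The sign $\epsilon_i$ will be the side of the bipartition containing class $i$. The quantity $\wt\Phi$ corresponds to the $2$-cover in which the $A$-couplings stay within each sheet and the $B$-couplings cross between sheets. Taking $p=p'$ shows that $\wt\Phi\ge2\Phi$.

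\begin{prop}\label{prop:mf}
There is a connected template with all $w_i=1$ and $\wt\Phi>2\Phi$.
\end{prop}

We use the classical description of the Curie--Weiss--Potts model at its transition point. Set
\[
b_c:=\frac{2(q-1)}{q-2}\log(q-1),\qquad\alpha:=\frac{q-2}{q-1},\qquad\pi^c:=u+\alpha\,\bar{\mathbf e}_c\quad(c\in[q]).
\]

\begin{prop}[\cite{EW}, see also \cite{CET}]\label{prop:cwp}
The function $S(p):=H(p)-\log q+\frac{b_c}2|\bar p|^2$ is non-positive on $\cP$, and its zero set is $\cE:=\{u,\pi^1,\dots,\pi^q\}$.
\end{prop}

We call $\pi^1,\dots,\pi^q$ the \emph{ordered} states. The next lemma supplies the coupling that favors the ordering of exactly one of two switches. For $J,h>0$ and $r,s\in\cP$, let $f(r,s):=H(r)+H(s)-J\,r\cdot s$ and
\begin{align*}
g_0&:=\max_{r,s}f(r,s),\\
g_1&:=\max_{r,s}\big\{f(r,s)-h(1-r(1))\big\},\\
g_2&:=\max_{c,c'\in[q]}\ \max_{r,s}\big\{f(r,s)-h(1-r(c))-h(1-s(c'))\big\}.
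\end{align*}

\begin{lem}\label{lem:mediator}
For all large enough $J$ and $h$ we have $\gamma:=g_1-\frac12(g_0+g_2)>0$.
\end{lem}

\begin{proof}
Taking $r=\mathbf e_1$ and $s$ uniform on $\{2,\dots,q\}$ gives $g_1\ge\log(q-1)$. Dropping the non-positive term $-J\,r\cdot s$ gives $g_2\le2\log(1+(q-1)e^{-h})$, and this bound tends to zero as $h\to\infty$. By compactness,
\[
\lim_{J\to\infty}g_0=\max\{H(r)+H(s):r\cdot s=0\}\le2\log(q/2),
\]
since $r\cdot s=0$ forces disjoint supports. It remains to note that $q-1>q/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mf}]
Fix $J,h$ and $\gamma$ as in Lemma \ref{lem:mediator}. We first allow unequal weights. Let $I=\{1,2,3,4\}$, with
\[
\epsilon_1=\epsilon_3=1,\quad\epsilon_2=\epsilon_4=-1,\qquad w_1=w_2=W,\quad w_3=w_4=1.
\]
Up to symmetry, the non-zero matrix entries are
\[
A_{11}=A_{22}=Wb_c-\frac{2\tau}{|\bar\pi^1|^2},\qquad A_{13}=A_{24}=\frac h\alpha,\qquad A_{34}=-J,\qquad B_{12}=-\frac{q\gamma}{\alpha^2},
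\]
where $\tau\in\mathbb R$ is chosen below, independently of $W$. For large $W$ this is a connected template. We have
\begin{equation}\label{eq:split}
\Psi_A(p)=2W\log q+W\big[S(p_1)+S(p_2)\big]+R(p),
\end{equation}
where the continuous function
\[
R(p):=f(p_3,p_4)+\frac Jq+\frac h\alpha\big(\bar p_1\cdot\bar p_3+\bar p_2\cdot\bar p_4\big)-\tau\,\frac{|\bar p_1|^2+|\bar p_2|^2}{|\bar\pi^1|^2}
\]
does not depend on $W$.

For $k=0,1,2$, let $R_k$ be the maximum of $R$ subject to $p_1,p_2\in\cE$, with exactly $k$ of these two being ordered. If $p_1=\pi^c$ then $\frac h\alpha\bar p_1\cdot\bar p_3=h(1-\frac1q)-h(1-p_3(c))$, and similarly for $p_2$. Therefore
\[
R_k=g_k+\frac Jq+k\Big[h\Big(1-\frac1q\Big)-\tau\Big].
\]
Choose $\tau$ so that $R_0=R_2$. Then
\begin{equation}\label{eq:Rk}
R_0=R_2=R_1-\gamma .
\end{equation}
By symmetry, $R_1$ is attained for any choice of the ordered index and of its color.

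For $p_1,p_2\in\cE$, the term $B_{12}\,\bar p_1\cdot\bar p_2$ vanishes unless both are ordered. In that case it equals $-q\gamma\chi(c,c')$, which is $\gamma$ for distinct colors and is negative otherwise. By \eqref{eq:split}, Proposition \ref{prop:cwp} and compactness,
\begin{align*}
\lim_{W\to\infty}\big(\Phi-2W\log q\big)&=\max\big\{R(p)+B_{12}\,\bar p_1\cdot\bar p_2:\ p_1,p_2\in\cE\big\}\\
&\le\max\{R_0,R_1,R_2+\gamma\}=R_1 ,
\end{align*}
where the last step is \eqref{eq:Rk}. To bound $\wt\Phi$ from below, take $p$ and $p'$ attaining $R_1$, with $(p_1,p_2)=(\pi^1,u)$ and $(p_1',p_2')=(u,\pi^2)$. Then $\sum_{i,j}B_{ij}\bar p_i\cdot\bar p_j'=B_{12}\,\bar\pi^1\cdot\bar\pi^2=\gamma$, so
\[
\wt\Phi\ge4W\log q+2R_1+\gamma .
\]
Hence $\wt\Phi>2\Phi$ once $W$ is large.

Finally, replace each $i$ by $w_i$ copies of weight one and sign $\epsilon_i$. Couple every copy of $i$ to every copy of $j$, including itself when $i=j$, by $A_{ij}/(w_iw_j)$ and $B_{ij}/(w_iw_j)$. The quadratic terms then depend only on the averages of $p$ over the copies of each index. By the concavity of $H$, the values $\Phi$ and $\wt\Phi$ are unchanged, and the new template is connected.
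\end{proof}

\section{Proof of Theorem \ref{thm:tree}}\label{sec:tree}

From now on $\beta$ is fixed and we write $Z=Z_\beta$. Let $\Pi$ be the $q\times q$ matrix with all entries $1/q$. The edge weight in \eqref{eq:model} is the matrix
\[
M=(q-a)\big[\Pi+\theta(\mathrm{Id}-\Pi)\big],\qquad\theta:=-\frac a{q-a},\qquad\frac aq\le|\theta|\le\frac1{q-1}.
\]
Summing over the inner vertices of a path of length $\ell\ge2$, whose ends have colors $c$ and $c'$, thus gives
\begin{equation}\label{eq:path}
M^\ell(c,c')=C_\ell\,e^{K_\ell\chi(c,c')},\qquad K_\ell:=\log\frac{1+(q-1)\theta^\ell}{1-\theta^\ell},
\end{equation}
with $C_\ell>0$. Here $K_\ell$ is positive for even $\ell$, negative for odd $\ell$, and tends to zero as $\ell\to\infty$.

Given a multigraph $\F$ with couplings $\kappa_e\in\mathbb R$ on its edges, each edge of a cover $\F'$ inherits the coupling of the edge below it. We set
\[
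Y(\F'):=\sum_{x\in[q]^{V(\F')}}\exp\Big\{\sum_{e=(v,w)\in E(\F')}\kappa_e\,\chi(x_v,x_w)\Big\}.
\]
Loops and pairs of parallel edges count as cycles in what follows.

\begin{prop}\label{prop:covers}
There exist $\eta>0$, an even $L\ge4$, and a finite connected multigraph $\F$ with vertex signs $\epsilon_i$, for which the following holds. Give $e=(i,j)$ the coupling $\kappa_e=K_L$ if $\epsilon_i=\epsilon_j$, and $\kappa_e=K_{L+1}$ otherwise. Then for all large $N$ there are an $N$-cover $\F_N$ of $\F$ and a $2$-cover $\wt\F_N$ of $\F_N$ such that:

\noindent (a) $\log Y(\wt\F_N)\ge2\log Y(\F_N)+\eta N$.

\noindent (b) For each $r$, the fraction of vertices whose ball of radius $r$ contains a cycle tends to zero as $N\to\infty$, in both $\F_N$ and $\wt\F_N$.
\end{prop}

\begin{proof}
Take the template of Proposition \ref{prop:mf}, and put
\[
\eta:=\tfrac14(\wt\Phi-2\Phi),\qquad k:=|I|,\qquad\Lambda:=\sum_{i,j}\big(|A_{ij}|+|B_{ij}|\big).
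\]
Let $\kappa:=\max\{K_L,|K_{L+1}|\}$, with the even $L\ge4$ so large that
\begin{equation}\label{eq:L}
(8k^2+4\Lambda)\kappa\le2\eta
\end{equation}
and $2\kappa\le|A_{ij}|$ whenever $A_{ij}\ne0$. Write $K_{ij}=K_L$ if $\epsilon_i=\epsilon_j$ and $K_{ij}=K_{L+1}$ otherwise.

The multigraph $\F$ has vertex set $I$. Each pair $i\ne j$ is joined by $\lfloor A_{ij}/K_{ij}\rfloor$ \emph{straight} edges and by $\lfloor B_{ij}/K_{ij}\rfloor$ \emph{crossed} edges. Each $i$ carries $\lfloor A_{ii}/(2K_L)\rfloor$ loops, which are straight. These numbers are non-negative by \eqref{eq:signs}, and $\F$ is connected. Each rounding changes a total coupling by at most $\kappa$. Hence, for all $p\in\cP^I$,
\begin{equation}\label{eq:round}
\sum_iH(p_i)+\sum_{e=(i,j)\in E(\F)}\kappa_e\,\bar p_i\cdot\bar p_j\le\Phi+2k^2\kappa,
\qquad\text{and}\qquad\sum_{e\in E(\F)}\kappa_e^2\le\Lambda\kappa .
\end{equation}

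\smallskip
\noindent\emph{Upper bound.} Let $\F_N$ be the $N$-cover given by independent uniform permutations $\sigma_e$. Fix a configuration $x$, and let $p_i\in\cP$ be its empirical distribution on $\{i\}\times[N]$. For $e=(i,j)$, the sum
\[
X_e:=\sum_{l=1}^N\chi\big(x_{(i,l)},x_{(j,\sigma_e(l))}\big)
\]
has mean $N\,\bar p_i\cdot\bar p_j$, also when $i=j$. It changes by at most $2$ when two values of $\sigma_e$ are exchanged. Revealing $\sigma_e(1),\dots,\sigma_e(N)$ in turn thus produces a martingale with increments bounded by $2$, as in \cite{Mau}. By Hoeffding's lemma,
\[
\E\,e^{\kappa_eX_e}\le\exp\big\{N\big(\kappa_e\,\bar p_i\cdot\bar p_j+2\kappa_e^2\big)\big\}.
\]
There are at most $(N+1)^{qk}$ possible $p$, each arising from at most $\exp\{N\sum_iH(p_i)\}$ configurations. By \eqref{eq:round} and the independence of the permutations,
\begin{equation}\label{eq:upper}
\E\,Y(\F_N)\le(N+1)^{qk}\exp\big\{N\big(\Phi+2k^2\kappa+2\Lambda\kappa\big)\big\}.
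\end{equation}

\smallskip
\noindent\emph{Lower bound.} Let $\wt\F_N$ be the $2$-cover of $\F_N$ whose permutation is the identity above straight edges, and the transposition above crossed edges. Take $(p,p')$ attaining $\wt\Phi$. Color the vertices independently, using $p_i$ above $i$ on the first sheet and $p_i'$ on the second. By Jensen's inequality, $\log Y(\wt\F_N)$ is at least the entropy of this coloring plus the mean of the exponent.

An edge with distinct endpoints, of laws $r$ and $s$, contributes $\kappa_e\,\bar r\cdot\bar s$ to that mean. A loop at a vertex of law $r$ contributes $K_L(1-\frac1q)\ge K_L|\bar r|^2$. Accounting for the rounding on both sheets, we get for every realization of $\F_N$ that
\begin{equation}\label{eq:lower}
\log Y(\wt\F_N)\ge N\big(\wt\Phi-4k^2\kappa\big).
\end{equation}

\smallskip
\noindent\emph{Choice of the cover.} Exploring the ball of radius $r$ around a given vertex of $\F_N$ reveals a bounded number of values of the $\sigma_e$ and of their inverses. Each new value leads to a previously seen vertex with probability $O(1/N)$. Thus the fraction $\xi_{N,r}$ of vertices whose ball contains a cycle has mean $O(1/N)$ for each fixed $r$. By dominated convergence, $\xi_N:=\sum_{r\ge1}2^{-r}\xi_{N,r}$ has $\E\,\xi_N\to0$.

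By Markov's inequality we can fix a realization with both $\xi_N\le3\E\,\xi_N$ and $Y(\F_N)\le3\E\,Y(\F_N)$. This gives (b) for $\F_N$. It also gives (b) for $\wt\F_N$, since a ball without cycles lifts isomorphically to any cover. Finally, \eqref{eq:L}, \eqref{eq:upper} and \eqref{eq:lower} yield
\[
\log Y(\wt\F_N)-2\log Y(\F_N)\ge2\eta N-O(\log N),
\]
and (a) follows.
\end{proof}

\begin{rmk}\label{rmk:subst}
All our graphs are obtained from a cover $\F'$ of $\F$ by \emph{substitution}. Each vertex above $i$ is replaced by a finite graph depending only on $i$. Each edge above $e$ is replaced by a family of paths, whose lengths and points of attachment depend only on $e$. A ball of $\F'$ without cycles is determined, together with its projection to $\F$, by the projection of its center. Further, the center projects to each vertex of $\F$ equally often. By Proposition \ref{prop:covers}(b), applying one substitution to $\F_N$ and to $\wt\F_N$ therefore gives two sequences that converge locally weakly to the same limit. The graphs of the second sequence are $2$-covers of those of the first.
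\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
In $\F$, $\F_N$ and $\wt\F_N$, replace each edge of coupling $K_\ell$, $\ell\in\{L,L+1\}$, by a path of length $\ell$. Call the resulting graphs $\G_0$, $\G_N$ and $\wt\G_N$. They are simple because $L\ge4$. They are bipartite because even paths join vertices of equal sign, and odd paths join vertices of opposite signs. Both $\G_N$ and $\wt\G_N$ cover $\G_0$, and by Proposition \ref{prop:covers}(b) they converge to $\mu_{\G_0}$.

By \eqref{eq:path} there is a constant $C>0$ such that $Z(\G_N)=C^NY(\F_N)$ and $Z(\wt\G_N)=C^{2N}Y(\wt\F_N)$. Proposition \ref{prop:covers}(a) now gives \eqref{eq:gap} with $\delta=\eta/(2|V(\G_0)|)$, after discarding finitely many $N$.
\end{proof}

\section{Regular graphs of nearly optimal degree}\label{sec:regular}

We keep $\F$, $\eta$ and the couplings $\kappa_e$ of Proposition \ref{prop:covers}. The first step is to simulate a Potts spin of large degree by a graph of small degree. Set $D:=2\lceil100\,Q\log Q\rceil$. Since $Q\ge q\ge3$, we have
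\[
D+1\le250\,Q\log Q,\qquad2eqD\le Q^{10},\qquad K_2\ge\log(1+q\theta^2)\ge\frac1{2Q},
\]
and consequently
\begin{equation}\label{eq:D}
K_2D\ge8\log(2eqD).
\end{equation}
By Bollob\'as' bound on the isoperimetric number of random regular graphs \cite{Bol}, for all large $m$ there is a simple $D$-regular graph $\Gamma_m$ on $m$ vertices in which every set $T$ of at most $m/2$ vertices has at least $D|T|/4$ outgoing edges.

Let $\lambda_m$ be the ferromagnetic Potts measure on $[q]^{V(\Gamma_m)}$, with weight $e^{K_2}$ per monochromatic edge. By \eqref{eq:path}, it is the marginal of \eqref{eq:model} on the graph obtained by subdividing each edge of $\Gamma_m$ once. For a configuration $x$ let $p(x)\in\cP$ be its empirical distribution, and let $c(x)$ be a most frequent color. Ties are broken uniformly at random, and we regard this choice as part of $x$. Thus $c(x)$ is exactly uniform under any law that is invariant under permutations of the colors. Let $t(x):=(q\max_cp(x)(c)-1)/(q-1)\in[0,1]$.

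\begin{lem}\label{lem:block}
Under $\lambda_m$, as $m\to\infty$, the probability that $t(x)\ge\frac14$ tends to one, and $\bar p(x)-t(x)\,\bar{\mathbf e}_{c(x)}\to0$ in probability.
\end{lem}

\begin{proof}
If no color occupies more than $m/2$ vertices, then at least $Dm/8$ edges are bichromatic. Comparing with a constant configuration, this event has probability at most $q^me^{-K_2Dm/8}$, which tends to zero by \eqref{eq:D}. We work from now on within the complementary event, where $t(x)\ge\frac14$.

Call the connected components of $\{v:x_v\ne c(x)\}$ \emph{defects}. Recoloring a defect $T$ with $c(x)$ gains at least $D|T|/4$ monochromatic edges, and for a given $T$ this map is at most $q^{|T|}$-to-one. So $T$ is a defect with probability at most $(qe^{-K_2D/4})^{|T|}$. A given vertex lies in at most $(eD)^s$ connected sets of size $s$ (see \cite{BCKL}). By \eqref{eq:D} it therefore lies in a defect of size $s$ with probability at most $2^{-s}$, and
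\begin{equation}\label{eq:defects}
\E\sum_{T\text{ defect}}|T|^2\le m\sum_{s\ge1}s2^{-s}=2m .
\end{equation}

Condition on $c(x)$ and on the defects. The colorings of different defects are then independent, and each is invariant under permutations of $[q]\setminus\{c(x)\}$. The number of vertices of any color other than $c(x)$ thus has conditional mean $\sum_T|T|/(q-1)$ and conditional variance at most $\sum_T|T|^2$. In particular, the conditional mean of $\bar p(x)$ is $t(x)\bar{\mathbf e}_{c(x)}$. The claim follows from \eqref{eq:defects} and Chebyshev's inequality.
\end{proof}

We next couple copies of $\Gamma_m$ through many long paths. A \emph{link} is a function of two configurations on $\Gamma_m$, of the form
\begin{equation}\label{eq:link}
\psi(x,x')=K_\ell\sum_{j=1}^n\chi(x_{v_j},x'_{v_j'}),\qquad\ell\ge4,
\end{equation}
and the vertices $v_j,v'_j$ are its \emph{ports}. By \eqref{eq:path}, joining each $v_j$ in one copy of $\Gamma_m$ to $v_j'$ in another copy, or in the same copy, by a path of length $\ell$, multiplies the weight by a constant times $e^{\psi}$.

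\begin{lem}\label{lem:ports}
For every $\varepsilon>0$ there are $m$, a link $\psi_0$, and links $\psi_e$ for $e\in E(\F)$, with all their ports distinct, such that:

\noindent (a) The length $\ell$ of $\psi_0$ is even, and that of $\psi_e$ is even if and only if $\kappa_e>0$.

\noindent (b) $|\psi_e|\le16|\kappa_e|$ for each $e\in E(\F)$.

\noindent (c) Let $\lambda$ be the probability measure proportional to $e^{\psi_0(x,x)}\lambda_m$. Then, for each $e\in E(\F)$,
\[
\E\,\big|\psi_e(x,x')-\kappa_e\,\chi(c(x),c(x'))\big|\le\varepsilon ,
\]
both when $x,x'$ are independent with law $\lambda$, and when $x=x'$ has law $\lambda$.
\end{lem}

\begin{proof}
Pass to a subsequence of $m$ along which $t(x)$ converges in law under $\lambda_m$, to some $\Theta\in[\frac14,1]$. Let $t_\star$ be the maximum of the support of $\Theta$. The role of $\psi_0$ is to concentrate $t(x)$ near $t_\star$.

Fix $b>0$, and set $z_0:=b$ and $z_e:=\kappa_e/t_\star^2$. For each index $e\in E(\F)\cup\{0\}$ take a link \eqref{eq:link} with $\ell$ of the parity in (a) and $n=\lfloor z_e/K_\ell\rfloor$. Then $|\psi_e|\le|z_e|$, which gives (b). Let the lengths $\ell$ tend to infinity with $m$, so slowly that the total number of ports is $o(\sqrt m)$.

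Choose all ports independently and uniformly in $V(\Gamma_m)$. They are then distinct with probability tending to one. For any fixed $x$ and $x'$, the summands in \eqref{eq:link} are independent, with mean $\bar p(x)\cdot\bar p(x')$ and variance at most one. Averaging over the ports,
\[
\E\,\big|\psi_e(x,x')-z_e\,\bar p(x)\cdot\bar p(x')\big|\le|K_\ell|\sqrt n+|K_\ell|\le\sqrt{|z_eK_\ell|}+|K_\ell|\longrightarrow0,
\]
uniformly in $x,x'$. By Markov's inequality we can therefore fix distinct ports for each large $m$, such that for every index $e$,
\begin{equation}\label{eq:ports}
\psi_e(x,x')-z_e\,\bar p(x)\cdot\bar p(x')\longrightarrow0\quad\text{in probability},
\end{equation}
both for independent $x,x'$ with law $\lambda_m$ and for $x=x'$ with law $\lambda_m$.

The density of $\lambda$ with respect to $\lambda_m$ is at most $e^{2b}$. Hence \eqref{eq:ports} and Lemma \ref{lem:block} hold under $\lambda$ as well. They also show that $\psi_0(x,x)-b(1-\frac1q)t(x)^2\to0$ in probability under $\lambda_m$. So under $\lambda$ the variable $t(x)$ converges in law to $\Theta_b$, whose law is that of $\Theta$ tilted by $\exp\{b(1-\frac1q)\Theta^2\}$. Let $\Theta_b'$ be an independent copy of $\Theta_b$ in the first case of (c), and $\Theta_b'=\Theta_b$ in the second. By bounded convergence,
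\[
\limsup_{m\to\infty}\E\,\big|\psi_e(x,x')-\kappa_e\,\chi(c(x),c(x'))\big|
\le|\kappa_e|\,\E\Big[1-\frac{\Theta_b\Theta_b'}{t_\star^2}\Big]
\le2|\kappa_e|\,\E\Big[1-\frac{\Theta_b}{t_\star}\Big].
\]
As $b\to\infty$ we have $\Theta_b\to t_\star$ in probability, so the right side tends to zero. Choosing first $b$ and then $m$ large gives (c).
\end{proof}

The following elementary bound controls the accumulation of these errors.

\begin{lem}\label{lem:perturb}
Consider independent spins on the vertices of a finite multigraph of maximum degree at most $\Delta$. For each edge $e$, let $\psi_e$ and $\psi'_e$ be functions of the spins at its endpoints, with $|\psi_e|,|\psi_e'|\le\rho$. Then
\[
\Big|\log\E\,e^{\sum_e\psi_e}-\log\E\,e^{\sum_e\psi'_e}\Big|\le e^{4\Delta\rho}\sum_e\E\,|\psi_e-\psi_e'| .
\]
\end{lem}

\begin{proof}
For $s\in[0,1]$, the derivative of $\log\E\exp\{\sum_e(s\psi_e+(1-s)\psi_e')\}$ is the mean of $\sum_e(\psi_e-\psi_e')$ under the corresponding tilted measure. At most $2\Delta$ edges meet the endpoints of $e$. Conditionally on all other spins, the tilted law of the spins at these endpoints therefore has density at most $e^{4\Delta\rho}$ with respect to their original law. Integrating over $s$ completes the proof.
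\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
\emph{Lowering the degrees.} Let $\Delta$ be the maximum degree of $\F$ and $\rho:=16\max_e|\kappa_e|$. Apply Lemma \ref{lem:ports} with $\varepsilon$ so small that $e^{4\Delta\rho}|E(\F)|\,\varepsilon\le\eta/8$.

Given an $N$-cover $\F'$ of $\F$, define a graph $\G(\F')$ as follows. Replace each vertex by a copy of $\Gamma_m$ with every edge subdivided once, and add within this copy the paths of $\psi_0$. Replace each edge above $e$ by the paths of $\psi_e$, running between the copies at its two ends. Each vertex of a copy is used as a port at most once, so $\G(\F')$ is simple, with maximum degree at most $D+1\le d$. By Lemma \ref{lem:ports}(a) it is bipartite, with the vertices of $\Gamma_m$ in a copy above $i$ placed on side $\epsilon_i$.

Sum out the inner vertices of all paths. For a constant $C>0$ that does not depend on $\F'$ or $N$, and independent $x^v$ with law $\lambda$, this gives
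\[
Z(\G(\F'))=C^N\,\E\exp\Big\{\sum_{e=(v,w)\in E(\F')}\psi_e(x^v,x^w)\Big\}.
\]
Since the $c(x^v)$ are independent and uniform, replacing $\psi_e$ by $\kappa_e\chi(c(x^v),c(x^w))$ turns this expectation into $q^{-N|V(\F)|}Y(\F')$. By Lemma \ref{lem:perturb}, for another such constant $C'$,
\[
\big|\log Z(\G(\F'))-\log Y(\F')-C'N\big|\le\eta N/8 .
\]
We apply this to the $N$-cover $\F_N$ and to the $2N$-cover $\wt\F_N$. Writing $\G=\G(\F_N)$ and $\wt\G=\G(\wt\F_N)$, we deduce from Proposition \ref{prop:covers}(a) that
\begin{equation}\label{eq:gap2}
\log Z(\wt\G)-2\log Z(\G)\ge\eta N/2=\delta'\,|V(\G)|,
\end{equation}
where $\delta'>0$ does not depend on $N$.

\smallskip
\noindent\emph{Making the graphs regular.} Take $k$ copies of the complete bipartite graph $K_{d,d}$, and delete one edge $(y_j,y_j')$ from the $j$-th copy. A \emph{wire} from $v$ to $v'$ consists of these graphs and the edges
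\[
(v,y_1),\ (y_1',y_2),\ \dots,\ (y_{k-1}',y_k),\ (y_k',v').
\]
Its $2dk$ inner vertices have degree $d$, and it is bipartite with $v$ and $v'$ on opposite sides.

Summing out the inner vertices of a wire gives the matrix $M(PM)^k$, where $P$ is the transfer matrix of one copy from $y_j$ to $y_j'$. The matrix $P$ is non-negative, non-zero and invariant under permutations of the colors. Hence $P$ is a positive multiple of $\Pi+\vartheta(\mathrm{Id}-\Pi)$ for some $|\vartheta|\le1$. As $|\theta|\le\frac12$, for large $k$ there is a constant $C''$ such that
\begin{equation}\label{eq:wire}
\big|\log\big[M(PM)^k\big](c,c')-C''\big|\le q2^{-k}\qquad\text{for all }c,c'\in[q].
\end{equation}
Fix such a $k$ with $4dq2^{-k}\le\delta'$.

Let $\G^\circ$ consist of two copies of $\G$, with the two copies of each vertex $v$ joined by $d-\deg(v)$ wires. This graph is simple and $d$-regular. It is bipartite, as seen by exchanging the sides in the second copy. Define $\wt\G^\circ$ in the same way. If $\G^\circ$ has $\omega\le d|V(\G)|$ wires, then $\wt\G^\circ$ has $2\omega$. By \eqref{eq:wire},
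\[
\big|\log Z(\G^\circ)-2\log Z(\G)-C''\omega\big|\le q2^{-k}\omega,
\]
and likewise for $\wt\G^\circ$ with $2\omega$ in place of $\omega$. Together with \eqref{eq:gap2} this yields
\[
\log Z(\wt\G^\circ)-2\log Z(\G^\circ)\ge\big(2\delta'-4dq2^{-k}\big)|V(\G)|\ge\delta'\,|V(\G)| .
\]
Since $|V(\wt\G^\circ)|=2|V(\G^\circ)|\le4(1+d^2k)|V(\G)|$, we obtain \eqref{eq:gap} with $\delta=\delta'/(4+4d^2k)$.

Lastly, $\G^\circ$ and $\wt\G^\circ$ arise from $\F_N$ and $\wt\F_N$ by one and the same substitution. By Remark \ref{rmk:subst}, the second is a $2$-cover of the first, and they have the same local weak limit as $N\to\infty$.
\end{proof}

\end{document}
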